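\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\toD}{\stackrel{D}{\to}}
\title{Private Chi-Square Tests with Optimal Power}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Kifer and Rogers gave a private statistic for composite multinomial hypotheses that has the classical chi-square null limit. We keep this limit and determine how much power can come with it. For a fixed number of cells, we characterize the noncentrality parameters attainable under zero-concentrated differential privacy, and we improve on their test whenever privacy noise is comparable to sampling error. For a growing number of cells, we give a statistic whose local minimax power is optimal, including the constant, among all tests with Gaussian differential privacy. It detects alternatives against which every test based on the noisy histogram is powerless. The results cover goodness of fit and independence.
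\end{abstract}

\section{Introduction}

Published counts can reveal who took part in a study \cite{Homer}, so analyses of sensitive categorical data are increasingly run under differential privacy. A common such analysis is the chi-square test of whether the probabilities of $d$ cells belong to a model with $k$ parameters. A private version needs a known null distribution, so that Type I error can be controlled, and it should give up as little power as possible.

Kifer and Rogers \cite{KR} met the first requirement. They add Gaussian noise of variance $1/\rho_n$ to each cell of a histogram of $n$ records, which gives $\rho_n$-zero-concentrated differential privacy (zCDP). Their main theorem says that a \emph{projected statistic} of the noisy histogram converges to $\chi^2_{d-k-1}$ under the null when $d$ is fixed and $n\rho_n\to\rho\in(0,\infty]$. It does not say whether a better statistic exists.

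Our main contribution is to obtain the same null distribution, in the same privacy regimes, together with optimal power. For fixed $d$ and $\rho<\infty$ we find every noncentrality that a zCDP chi-square statistic can have. In every independence model, one of our statistics performs as the projected statistic would with a strictly larger privacy budget; in a balanced $2\times2$ table the budget is doubled. In every model, the projected test is strictly dominated.

The gain is much larger when $d$ grows. Theorem~\ref{thm:main} gives a statistic with null approximation $\chi^2_{d-k-1}$ whose worst-case power, near a null vector $p$ and at $\ell_1$ distance $\delta$ from the model, is
\[
\Phi\big(\Gamma(p,\rho)\,n\delta^2-z_\alpha\big)+o(1).
\]
The coefficient $\Gamma$ is explicit, and no test with the same Gaussian privacy guarantee does better. For example, when $p$ is uniform and $\rho\le 2\pi/(4-\pi)$, privacy multiplies the non-private coefficient $1/\sqrt{2d}$ by exactly $(\pi-2+2\pi/\rho)^{-1/2}$. At the same separation, and for every finite $\rho$, the projected test has no worst-case power beyond its level. This theorem assumes $d^2=o(n)$ and cells of comparable probability.

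Section~\ref{sec:related} reviews earlier work and Section~\ref{sec:privacy} recalls the privacy definitions. Section~\ref{sec:general} gives a general bound on the power of private tests. We apply it with $d$ fixed in Section~\ref{sec:fixed} and with $d$ growing in Section~\ref{sec:growing}. Section~\ref{sec:concl} concludes.

\section{Related Work}\label{sec:related}

Earlier private tests for categorical data fall into three groups. The first perturbs the counts and accounts for the noise, either in the reference distribution \cite{WLK,GLRV} or in the statistic \cite{KR}. The method of \cite{KR} was later carried over to local privacy models \cite{GR,FR}. These papers calibrate particular statistics and do not bound the power of all private tests.

The second group studies minimax rates. For identity and closeness testing, the line of work \cite{CDK,ADR,ASZ} leads to sample complexities that are optimal up to constant factors. Near-optimal independence tests appear in \cite{ADKR}, and Kim \cite{Kim} recently found the rates for smooth two-sample testing. For a simple null, the order $\delta\asymp d^{1/4}/\sqrt n$ in our theorem already follows from \cite{ASZ}. Results of this kind do not determine the limiting power, or its dependence on $\rho$.

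The third group seeks exact optimality. Uniformly most powerful private tests are known for binary data \cite{AS,AV}. Chen, Pasupathy and Awan \cite{CPA} attain the non-private efficiency for simple and monotone likelihood ratio hypotheses when the cost of privacy is of lower order. To our knowledge, the exact minimax power for many cells, when privacy has a first-order cost, was not known even for uniformity testing.

We borrow several ideas. Splitting a private testing problem into a likelihood part and a transport part is due to Canonne et al.\ \cite{CKMSU}, who treat simple hypotheses up to constant factors; Theorem~\ref{thm:bound} is a version that loses no constant. Shaping Gaussian noise to the sensitivity set is standard, and Nikolov and Tang \cite{NT} prove it nearly optimal for unbiased mean estimation. Steinberger \cite{St} uses a private pilot estimate to choose an efficient mechanism. Lipschitz extensions are used for privacy in \cite{KNRS} and for private testing in \cite{CKMUZ}. From non-private testing we take Paninski's random-sign alternatives \cite{Pan} and the $2/3$-norm of Valiant and Valiant \cite{VV}. Sharp non-private constants for uniformity are obtained by Kipnis \cite{Kip} and by Gupta and Price \cite{GP}, whose Huber statistic resembles ours.

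\section{Privacy Preliminaries}\label{sec:privacy}

Two datasets of size $n$ are \emph{neighbors} if they differ in one record. Throughout, $N$ is a standard normal variable with density $\varphi$ and distribution function $\Phi$, $Z$ is a standard normal vector, and $z_\alpha=\Phi^{-1}(1-\alpha)$.

\begin{definition}[\cite{BS,DRS}]
A mechanism $M$ is \emph{$\rho$-zCDP} if, for all neighbors $x,x'$ and all $\gamma>1$, the R\'enyi divergence of order $\gamma$ of $M(x')$ from $M(x)$ is at most $\gamma\rho$. It satisfies \emph{$\sqrt{2\rho}$-Gaussian differential privacy} (GDP) if, for all neighbors and all events $E$,
\[
\Pr[M(x')\in E]\le\Phi\big(\Phi^{-1}(\Pr[M(x)\in E])+\sqrt{2\rho}\big).
\]
\end{definition}

\begin{theorem}[\cite{BS,DRS}]\label{thm:privacy}
Adding $\cN(0,\frac{s^2}{2\rho}I)$ to a function of $\ell_2$ sensitivity $s$ is $\sqrt{2\rho}$-GDP, and $\sqrt{2\rho}$-GDP implies $\rho$-zCDP. Under either definition, post-processing preserves $\rho$, adaptive composition adds the values of $\rho$, and datasets differing in $j$ records satisfy the defining inequality with $j^2\rho$ in place of $\rho$.
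\end{theorem}

The Gaussian tests of \cite{KR}, and all of ours, satisfy both definitions.

Randomly permuting i.i.d.\ records affects neither privacy nor power. We therefore identify a test with its rejection probability $\phi(x)$ at the histogram $x$. Two histograms are $\|x-x'\|_1/2$ records apart. So if $\sqrt{\rho/2}\,\|x-x'\|_1\le s$, then
\begin{align}
\phi(x')&\le\Phi(\Phi^{-1}(\phi(x))+s)&&\text{under GDP},\label{eq:gdp}\\
\phi(x')&\le\big(e^{\gamma s^2/2}\phi(x)\big)^{1-1/\gamma},\qquad|\phi(x')-\phi(x)|\le s/2&&\text{under zCDP}.\label{eq:zcdp}
\end{align}
The second line uses the inequalities of H\"older and Pinsker.

\section{General Chi-Square Tests}\label{sec:general}

We observe $X\sim\mathrm{Multinomial}(n,q)$ and test $H_0:q\in\cP$, where $\cP$ is a $k$-dimensional family and $\nu=d-k-1\ge1$. For a null vector $p\in\cP$, write
\[
D=\mathrm{Diag}(p),\qquad L=(I-p\one^\top)D^{1/2},\qquad\Sigma=LL^\top=D-pp^\top.
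\]

\subsection{Private Asymptotics}

We always assume $n\rho_n\to\rho\in(0,\infty]$. Finite $\rho$ is the variance-aware regime of \cite{KR}, in which privacy noise and sampling error are both of order $\sqrt n$.

\begin{assumption}\label{ass:fixed}
The number $d$ is fixed and $\cP=\{p(\theta):\theta\in\Theta\}$ with $\Theta\subset\R^k$ open. The map $p(\cdot)$ is bicontinuous, has positive entries, and has a continuous derivative $\dot p$ of rank $k$.
\end{assumption}

Let $\tilde X=X+\cN(0,I/\rho_n)$ be the noisy histogram and $P=I-\one\one^\top/d$. Let $\hat M$ be $(\Sigma+I/(n\rho_n))^{-1}$ evaluated at a consistent estimate of $\theta$ computed from $\tilde X$. The result we improve is the following.

\begin{theorem}[{\cite[Theorem 6.1]{KR}}]\label{thm:KR}
Under Assumption~\ref{ass:fixed} and $H_0$, the projected statistic satisfies
\[
\min_\theta\ n^{-1}(\tilde X-np(\theta))^\top P\hat MP(\tilde X-np(\theta))\toD\chi^2_\nu .
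\]
\end{theorem}

When $\rho<\infty$, \eqref{eq:zcdp} shows that a private test cannot notice a change of $o(\sqrt n)$ records. The next lemma therefore lets us replace counts by Gaussians. The proofs for the rest of this section are in the appendix.

\begin{lemma}\label{lem:couple}
Suppose that $d^2=o(n)$, $\min_ip_i\ge1/(Kd)$ and $\|q-p\|_1\le K\sqrt{d/n}$ for a constant $K$. Then $X$ and $Z$ can be coupled so that $\E\|(X-nq)/\sqrt n-LZ\|_1\to0$, uniformly in $p$ and $q$.
\end{lemma}

\subsection{A Bound on Power}

We pass from the null to an alternative in two steps. The first reweights the data and is limited by sampling error. The second moves records and is limited by privacy. The two costs add in squares.

\begin{theorem}\label{thm:bound}
Let $\rho<\infty$. Let $h$ be a random vector, independent of $Z$, such that $q=p+Lh/\sqrt n$ is always a probability vector satisfying the conditions of Lemma~\ref{lem:couple}. Suppose that there are constants $A,B\ge0$ and a pair $(Y,Y')$, with $Y'$ distributed as $h+Z$, such that
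\begin{enumerate}
\item[(i)] $Y$ has a density $R$ with respect to $\cN(0,I)$, and $\log R(Z)\toD\cN(-A^2/2,A^2)$;
\item[(ii)] $\|L(Y-Y')\|_1\le B+o_P(1)$.
\end{enumerate}
Put $u=\sqrt{A^2+\rho B^2/2}$. Let $\phi_n$ be tests with $\limsup\E_p\phi_n\le\alpha$, and put $\beta=\limsup\E_h\E_q\phi_n$. Then
\begin{align}
\beta&\le\Phi(u-z_\alpha)&&\text{if $\phi_n$ is $\sqrt{2\rho_n}$-GDP},\label{eq:boundG}\\
\sqrt{2\log(1/\alpha)}-\sqrt{2\log(1/\beta)}&\le u&&\text{if $\phi_n$ is $\rho_n$-zCDP}.\label{eq:boundZ}
\end{align}
\end{theorem}

For small $\alpha$ the two bounds agree, in the following sense.

\begin{lemma}\label{lem:tail}
Let $u'\ge0$. Suppose that \eqref{eq:boundZ} holds for all large $t$ with $\beta\ge\Phi(u'-t)$ and with $\alpha=\Phi(-t)$, or with $\alpha=\Pr[\chi^2_\nu>t^2]$ for a fixed $\nu$. Then $u'\le u$.
\end{lemma}

\section{Private Tests with a Fixed Number of Cells}\label{sec:fixed}

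We begin in the setting of Theorem~\ref{thm:KR}. In this section Assumption~\ref{ass:fixed} holds, $p=p(\theta^0)$, and $q=p+\Delta/\sqrt n$ with $\one^\top\Delta=0$.

\subsection{Adapted Private Test Statistic}

The noisy histogram measures directions tangent to the model, which the test then discards. We measure only the other directions.

\begin{definition}
A \emph{design} at $\theta$ is a matrix $C\in\R^{\nu\times d}$ with $C\one=0$, $C\dot p(\theta)=0$ and $\|C(e_i-e_j)\|_2^2\le2$ for all $i,j$.
\end{definition}

Fix designs $C(\theta)$ such that $C(\theta)^\top C(\theta)$ is continuous. Let $\omega_j$ be the modulus of continuity of $\dot p$ on the $j$th set of a compact exhaustion of $\Theta$. Choose $\eta=\eta_n\to0$ so slowly that $\eta\ge n^{-1/4}$ and $\omega_j(n^{-1/4})^2=o(\eta)$ for each $j$.

\begin{algorithm}[ht]
\caption{Adapted chi-square test}\label{alg:fixed}
\begin{enumerate}
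\item Release $X'=X+\cN(0,I/(\eta\rho_n))$. Choose $\tilde\theta$ to minimize $\|X'/n-p(\theta)\|_2$ to within $1/n$.
\item With $\tilde C=C(\tilde\theta)$ and $\rho'=(1-\eta)\rho_n$, release $V=\tilde C(X-np(\tilde\theta))+\cN(0,I_\nu/\rho')$.
\item Set $T=V^\top(n\tilde C\,\Sigma(\tilde\theta)\,\tilde C^\top+I_\nu/\rho')^{-1}V$. Reject if $T$ exceeds the $1-\alpha$ quantile of $\chi^2_\nu$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:fixed}
Algorithm~\ref{alg:fixed} is $\sqrt{2\rho_n}$-GDP. Let $C=C(\theta^0)$, and if $\rho=\infty$ assume that $C$ has rank $\nu$. Then
\[
T\toD\chi^2_\nu(\lambda_C(\Delta)),\qquad\lambda_C(\Delta)=(C\Delta)^\top(C\Sigma C^\top+I/\rho)^{-1}C\Delta .
\]
In particular, $T\toD\chi^2_\nu$ under $H_0$.
\end{theorem}

\begin{proof}
Both releases have sensitivity at most $\sqrt2$, so privacy follows by composition. We have $\|p(\tilde\theta)-p\|_2=O_P((\eta n)^{-1/2})=o_P(n^{-1/4})$. Bicontinuity and full rank give the same rate for $\tilde\theta-\theta^0$. Since $\tilde C\dot p(\tilde\theta)=0$, expanding $p(\cdot)$ at $\tilde\theta$ gives, for some $j$,
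\[
\sqrt n\,\tilde C(p-p(\tilde\theta))=O_P\big(\eta^{-1/2}\omega_j(n^{-1/4})\big)=o_P(1).
\]
Multiplying $\tilde C$ on the left by an orthogonal matrix does not change the law of $T$, so we may assume $\tilde C\to C$ in probability. Hence $V/\sqrt n\toD\cN(C\Delta,C\Sigma C^\top+I/\rho)$. This covariance is invertible also when $\rho=\infty$, because $\ker\Sigma$ is spanned by $\one$. Slutsky's theorem finishes the proof.
\end{proof}

\subsection{Comparison of Statistics}

Let $\rho<\infty$, and let $C_0=C_0(\theta)$ be a design with orthonormal rows. Put $\Sigma_\rho=\Sigma+I/\rho$ and $U\sim\cN(\Delta,\Sigma_\rho)$. Linearizing the model, and using that $\one$ is an eigenvector of $\Sigma_\rho$, shows that the projected statistic converges in distribution to
\[
\min_{t\in\ker C_0}(U-t)^\top\Sigma_\rho^{-1}(U-t)=(C_0U)^\top(C_0\Sigma_\rho C_0^\top)^{-1}C_0U\sim\chi^2_\nu(\lambda_{C_0}(\Delta)).
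\]
Now put
\begin{equation}\label{eq:zeta}
\zeta=\tfrac12\max_{i,j}\|C_0(e_i-e_j)\|_2^2\in(0,1].
\end{equation}
Then $C_0/\sqrt\zeta$ is also a design, and its noncentrality is that of the projected statistic at budget $\rho/\zeta$. Section~\ref{sec:ind} shows that $\zeta<1$ in every independence model.

Any design $C$ at $\theta^0$ extends to a continuous family, by rescaling $CC_0(\theta)^\top C_0(\theta)$. So every $\lambda_C$ is attained. No other noncentrality is possible, whatever the mechanism.

\begin{theorem}\label{thm:complete}
Let $\rho<\infty$. Suppose that $T_n$ is $\rho_n$-zCDP and $T_n\toD\chi^2_\nu(\lambda(\Delta))$ for every $\Delta\in\one^\perp$, where $\lambda$ is a nonnegative quadratic form vanishing on the range of $\dot p(\theta^0)$. Then $\lambda=\lambda_C$ for a design $C$ at $\theta^0$. In particular, when $\nu=1$ the design $C_0/\sqrt\zeta$ maximizes the noncentrality for all $\Delta$ at once.
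\end{theorem}

\begin{proof}
Write $\|\Delta\|_\chi=\|D^{-1/2}\Delta\|_2$. For $\Delta_1,\Delta_2\in\one^\perp$, apply Theorem~\ref{thm:bound} to the tests $\{T_n>t^2\}$, with $Y=Z+D^{-1/2}\Delta_1$ and $Y'=Y+D^{-1/2}\Delta_2$. Here $A=\|\Delta_1\|_\chi$ and $B=\|\Delta_2\|_1$. Since $\Pr[\chi^2_\nu(\lambda)>t^2]\ge\Phi(\sqrt\lambda-t)$, Lemma~\ref{lem:tail} gives
\begin{equation}\label{eq:split}
\lambda(\Delta_1+\Delta_2)-\|\Delta_1\|_\chi^2\le\tfrac\rho2\|\Delta_2\|_1^2 .
\end{equation}
Take $\|\cdot\|_\chi$-orthonormal coordinates $x_j$ on $\one^\perp$ in which $\lambda=\sum l_jx_j^2$. The supremum of the left side over $\Delta_1$ is finite for every $\Delta_2$. This forces $l_j<1$, and the supremum then equals $\sum\frac{l_j}{1-l_j}x_j(\Delta_2)^2$. This form has the same kernel as $\lambda$, so it equals $\rho\|C\Delta_2\|_2^2$ for a $\nu\times d$ matrix with $C\one=0$ and $C\dot p(\theta^0)=0$. Taking $\Delta_2=e_i-e_j$ in \eqref{eq:split} shows that $C$ is a design. Finally, the ridge regression identity gives
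\[
\lambda_C(\Delta)=\min_{\Delta_1\in\one^\perp}\big\{\|\Delta_1\|_\chi^2+\rho\|C(\Delta-\Delta_1)\|_2^2\big\}=\sum l_jx_j(\Delta)^2.\qedhere
\]
\end{proof}

If only a decision at one level is released, a strict gain is possible in every model, including those with $\zeta=1$.

\begin{theorem}\label{thm:dominate}
Let $\rho<\infty$ and $\alpha\in(0,1)$. There is a $\sqrt{2\rho_n}$-GDP test of asymptotic level $\alpha$ whose limiting power exceeds that of the projected test, at every $\theta^0$ and every $\Delta$ outside the range of $\dot p(\theta^0)$.
\end{theorem}

\begin{proof}
Run step 1 of Algorithm~\ref{alg:fixed} with the designs $C_0$, and put $y=\sqrt{\rho'}\,\tilde C(X-np(\tilde\theta))$. Then $y\toD\cN(\sqrt\rho\,C_0\Delta,S)$ with $S=\rho C_0\Sigma C_0^\top$. The limiting power of the projected test is the mean, under this law, of
\[
\phi_0(y)=\Pr\big[(y+Z)^\top(S+I)^{-1}(y+Z)>t\big],
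\]
where $t$ is the critical value. The derivative of $\phi_0$ in a unit direction $e$ is the integral of $\langle e,Z\rangle$ over the rejection event. Among events of a given probability, only a half-space maximizes this integral. The rejection event is not a half-space, so $\|\nabla(\Phi^{-1}\circ\phi_0)\|_2<1$ everywhere.

Take a smooth, compactly supported $\psi\not\equiv0$ on $(0,\infty)$ that changes sign once, from negative to positive, and has $\E\psi(\chi^2_\nu)=0$. Put $\phi_1(y)=\phi_0(y)+\epsilon\psi(y^\top S^{-1}y)$. By compactness, $\Phi^{-1}\circ\phi_1$ is defined and $1$-Lipschitz for all small $\epsilon>0$, locally uniformly in $S$. We may thus choose $\epsilon$ continuously in $S$.

Estimate $S$ using $\tilde\theta$, and reject if $\Phi^{-1}(\phi_1(y))+N>0$. This step is a Gaussian mechanism with sensitivity $\sqrt{2\rho'}$, so the test is private. Its limiting power exceeds that of the projected test by $\epsilon\,\E\psi(\chi^2_\nu(\lambda))$, where $\lambda=\rho(C_0\Delta)^\top S^{-1}C_0\Delta$. This is zero for $\lambda=0$. It is positive for $\lambda>0$, because the likelihood ratio of $\chi^2_\nu(\lambda)$ to $\chi^2_\nu$ is strictly increasing.
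\end{proof}

\section{Private Tests with a Growing Number of Cells}\label{sec:growing}

We now let $d$, $k$, $\cP$ and $p$ depend on $n$. Let $J$ be the projection onto the span of $p$ and the tangent space of $\cP$ at $p$, orthogonal for the inner product $\sum x_iy_i/p_i$. Then $H=D^{-1/2}JD^{1/2}$ is a Euclidean orthogonal projection with the same diagonal as $J$.

We are given a fitting map $\Pi$ from probability vectors to $\cP$ that fixes $\cP$ pointwise, such as the maximum likelihood fit. We are also given a function $v:\cP\to[0,1]^d$ with $\|v(\cdot)\|_1\le1$, which records the variances of the residuals.

\begin{assumption}\label{ass:grow}
We have $d\to\infty$ and $d^2=o(n)$. For a known constant $K$ and a known sequence $\ell=o(1/\log d)$, the null vector $p$ satisfies:
\begin{enumerate}
\item[(i)] $1/(Kd)\le p_i\le K/d$ for all $i$;
\item[(ii)] $J_{jj}\le\ell$ and $\sum_i|J_{ij}|\le K$ for all $j$;
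\item[(iii)] $\|\Pi(y)-p-J(y-p)\|_1\le K\|y-p\|_1^2$ for all probability vectors $y$;
\item[(iv)] $v_i(p)=p_i(1-J_{ii})$, and $\|v(p')-v(p)\|_1\le K\|p'-p\|_1$ for all $p'\in\cP$.
\end{enumerate}
\end{assumption}

Sections~\ref{sec:gof} and~\ref{sec:ind} verify these conditions for goodness of fit and independence. They imply
\begin{equation}\label{eq:J}
1\le k+1\le\ell d,\qquad|J_{ij}|\le K\ell,\qquad\textstyle\sum_iJ_{ij}^2\le K^2\ell .
\end{equation}

\subsection{Optimal Scores}

Pearson's statistic sums the squares of the standardized residuals. We replace the square in cell $i$ by $\sqrt{p_i}\,f_i$, where $f_i$ is $1$-Lipschitz, and add noise once, to the sum. Write $b(f)=\frac12\E[(N^2-1)f(N)]$ and define
\begin{equation}\label{eq:Gamma}
\Gamma(p,\rho)=\sup_f\frac1{\Lambda_f\sigma_f},\qquad\Lambda_f=\sum_i\frac{\sqrt{p_i}}{b(f_i)},\qquad\sigma_f^2=\sum_ip_i\Var f_i(N)+\frac2\rho .
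\end{equation}
The supremum is over $1$-Lipschitz $f_1,\dots,f_d$ with $b(f_i)>0$.

The optimizers are explicit. For $c\ge\sqrt{2/\pi}$ put $t=0$. For $0<c<\sqrt{2/\pi}$, let $t>0$ solve
\begin{equation}\label{eq:t}
1/c=2t+m_2(t)/m_1(t),\qquad m_j(t)=\E(N-t)_+^j .
\end{equation}
The right side equals $\sqrt{\pi/2}$ at $0$, is unbounded, and has derivative $m_2\Phi(-t)/m_1^2>0$, so $t$ is well defined. Set
\[
g_c(z)=c\min(|z|,t)^2+(|z|-t)_+-\text{const},\qquad\psi_c(z)=c(z^2-1)-g_c(z),
\]
with the constant chosen so that $\E g_c(N)=0$. Since $2ct<1$, the function $g_c$ is even, convex and $1$-Lipschitz. Unlike the Huber loss, its slope jumps at $t$. Write $b(c)=b(g_c)$ and
\[
w(c)=\E[\psi_c(N)g_c(N)]=2c\,b(c)-\Var g_c(N).
\]

\begin{lemma}\label{lem:score}
Every $1$-Lipschitz $f$ satisfies $\E[\psi_c(N)f(N)]\le w(c)$. The function $b(c)$ is continuous, positive, bounded and nondecreasing. The function $w(c)$ is continuous and positive, with limits $0$ at $0$ and $\infty$ at $\infty$.
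\end{lemma}

\begin{proof}
If $t>0$, then \eqref{eq:t} says that $(|z|-t)_+(c(|z|+t)-1)$ has Gaussian mean zero, so this function is $\psi_c$. If $t=0$, then $\psi_c(z)=cz^2-|z|+\sqrt{2/\pi}-c$. In both cases $\psi_c$ is even, has mean zero, vanishes on $(-t,t)$, and is first negative and then positive on $(t,\infty)$. Hence $\Psi(z)=\int_z^\infty\psi_c\varphi$ is odd, zero on $[0,t]$ and positive on $(t,\infty)$. Integration by parts gives
\[
\E[\psi_cf]=\int f'\Psi\le\int|\Psi|=\int g_c'\Psi=w(c).
\]
In particular $w>0$, and so $b>0$. Adding the inequalities for $(\psi_c,g_{c'})$ and $(\psi_{c'},g_c)$ gives
\[
\E(g_c-g_{c'})^2\le2(c-c')(b(c)-b(c')),
\]
so $b$ is nondecreasing. Continuity follows from that of $t$ in $c$. The remaining claims hold because $w\le2cb$ and $g_c$ does not depend on $c$ once $c\ge\sqrt{2/\pi}$.
\end{proof}

\begin{lemma}\label{lem:opt}
Let $\rho<\infty$, and let $p$ be any vector satisfying Assumption~\ref{ass:grow}(i), not necessarily summing to one. There are positive $\kappa,c_1,\dots,c_d$ with
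\begin{equation}\label{eq:c}
\sqrt{p_i}\,c_i\,b(c_i)^2=\kappa\quad\text{for all }i,\qquad\sum_ip_iw(c_i)=2/\rho .
\end{equation}
The $c_i$ lie in a compact subset of $(0,\infty)$ that depends only on $K$ and on upper and lower bounds for $\rho$. The scores $g_{c_i}$ attain \eqref{eq:Gamma}, and their values $\Lambda,\sigma$ satisfy $\sigma^2=2\kappa\Lambda$. Further,
\[
\Gamma(p,\infty)=2^{-1/2}\Big(\sum_ip_i^{2/3}\Big)^{-3/2},
\]
and $\Gamma(p,\rho)/\Gamma(p,\infty)\to1$ as $\rho\to\infty$, uniformly in $d$ and $p$.
\end{lemma}

\begin{proof}
The map $c\mapsto cb(c)^2$ is an increasing homeomorphism of $(0,\infty)$. So $\kappa$ determines the $c_i$, and the intermediate value theorem gives a solution. The numbers $c_ib(c_i)^2$ are within a factor $K$ of each other. If one $c_i$ approached $0$ or $\infty$ they all would, contradicting the second equation. With $b_i=b(c_i)$ we have $\sigma^2=2\sum p_ic_ib_i=2\kappa\Lambda$.

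For any competing scores, Lemma~\ref{lem:score} and two uses of Cauchy--Schwarz give
\[
\frac{2\kappa\Lambda^2}{\Lambda_f}\le2\kappa\sum_i\frac{\sqrt{p_i}\,b(f_i)}{b_i^2}=\sum_ip_i\E[f_i(g_{c_i}+\psi_{c_i})]\le\sum_ip_i\E[f_ig_{c_i}]+\frac2\rho\le\sigma_f\sigma .
\]
Thus $\Lambda\sigma\le\Lambda_f\sigma_f$.

For $\rho=\infty$, the bound $\Var f(N)\ge2b(f)^2$ and H\"older's inequality show that $\Gamma$ is at most the stated value. Conversely, take a Lipschitz truncation $f$ of $z^2$ with $\Var f(N)\le2(1+\epsilon)b(f)^2$. Use $f_i=a(dp_i)^{-1/6}f$, where $a=a(K,\epsilon)>0$ makes these functions $1$-Lipschitz. Letting $\rho\to\infty$ and then $\epsilon\to0$ proves both remaining claims.
\end{proof}

In particular $\Lambda\asymp\sqrt d$, $\sigma\asymp1$ and $\Gamma(p,\rho)\asymp d^{-1/2}$.

\subsection{Lipschitz Private Test Statistic}

The optimal scores depend on the unknown $p$, so we choose them from a small private pilot sample. Fitting the model can raise the sensitivity, so we pass to a Lipschitz envelope. Put
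\[
\eta=(\ell\log d+d^2/n)^{1/16}\to0 .
\]
After step 1 below, $n$ denotes the number of remaining records and $X$ their histogram. This changes $n$ by a factor $1-o(1)$, which affects none of our limits.

\begin{algorithm}[ht]
\caption{Lipschitz chi-square test}\label{alg:grow}
\begin{enumerate}
\item Set aside $n_0=\lceil\eta n\rceil$ records. Add $\cN(0,I/\rho_n)$ to their histogram, divide by $n_0$, and clip each entry to $[1/(Kd),K/d]$. Call the result $\tilde p$.
\item Obtain $c_i,\Lambda,\sigma$ from Lemma~\ref{lem:opt} at $(\tilde p,n\rho_n)$. Put $G_i(t)=\sqrt{\tilde p_i}\,\E g_{c_i}(t/\sqrt{\tilde p_i}+\eta N)$.
\item For a histogram $x$ with fit $\hat p=\Pi(x/n)$, define
\begin{align*}
S(x)&=\sum_i\Big[G_i\Big(\frac{x_i-n\hat p_i}{\sqrt n}\Big)-\E G_i\big(\sqrt{v_i(\hat p)}\,N\big)\Big],\\
\bar S(x)&=\min_{x'}\big\{S(x')+(1+\eta)\|x-x'\|_1/\sqrt n\big\},
\end{align*}
where $x'$ ranges over histograms of $n$ records.
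\item Release $W=\sigma^{-1}\big(\bar S(X)/(1+\eta)+\cN(0,2/(n\rho_n))\big)$.
\item Set $T=\nu+\sqrt{2\nu}\,W$. Reject if $T$ exceeds the $1-\alpha$ quantile of $\chi^2_\nu$.
\end{enumerate}
\end{algorithm}

When $\rho=\infty$ we run the algorithm with a reduced budget $R_n/n\le\rho_n$, where $R_n\to\infty$ slowly. The sequence $R_n$ is chosen in the proof below and does not depend on $p$.

\begin{theorem}
Algorithm~\ref{alg:grow} is $\sqrt{2\rho_n}$-GDP, and hence $\rho_n$-zCDP.
\end{theorem}

\begin{proof}
A pilot record enters only through the Gaussian mechanism of step 1. Any other record enters only through $\bar S/(1+\eta)$, which has sensitivity at most $2/\sqrt n$ for every $\tilde p$. Apply Theorem~\ref{thm:privacy}.
\end{proof}

We measure power over the alternatives
\[
\cA=\Big\{q:\ \inf_{p'\in\cP}\|q-p'\|_1\ge\delta,\quad\|q-p\|_1\le\sqrt{d/n}\Big\}.
\]
The second condition localizes the problem at $p$. Its radius is much larger than the separation $\delta\asymp d^{1/4}/\sqrt n$ that appears in our main result.

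\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass:grow} hold, let $n\rho_n\to\rho\in(0,\infty]$, and let $\Gamma(p,\rho)\,n\delta^2\to u\in(0,\infty)$. Then Algorithm~\ref{alg:grow} satisfies
\begin{enumerate}
\item[(a)] $\sup_t|\Pr_p[T\le t]-\Pr[\chi^2_{d-k-1}\le t]|\to0$;
\item[(b)] $\inf_{q\in\cA}\Pr_q[\text{reject}]\to\Phi(u-z_\alpha)$.
\end{enumerate}
Let $\phi_n$ be any tests with $\limsup\E_p\phi_n\le\alpha$, and put $\beta=\limsup\inf_{q\in\cA}\E_q\phi_n$.
\begin{enumerate}
\item[(c)] If $\phi_n$ is $\sqrt{2\rho_n}$-GDP, then $\beta\le\Phi(u-z_\alpha)$. For $\rho=\infty$ this holds without any privacy assumption.
\item[(d)] If $\rho<\infty$ and $\phi_n$ is $\rho_n$-zCDP, then \eqref{eq:boundZ} holds. Hence no $\rho_n$-zCDP statistic satisfying (a) can satisfy (b) at all levels $\alpha$ with a constant larger than $u$.
\item[(e)] If $\rho<\infty$ and $\phi_n$ uses only the noisy histogram $\tilde X$, as the projected test does, then $\beta\le\alpha$.
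\end{enumerate}
\end{theorem}

The competing tests may know $p$ and $\delta$. Algorithm~\ref{alg:grow} uses neither.

\subsection{Power Analysis}

We first prove (a) and the lower bound on power in (b). The matching upper bound in (b) is a case of (c). We use Gaussian concentration and the Gaussian Poincar\'e inequality $\Var f(Z)\le\E\|\nabla f(Z)\|_2^2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a),(b)]
Assume first that $\rho<\infty$. Take any sequence $q$ with $q=p$ or $q\in\cA$, couple $X$ and $Z$ by Lemma~\ref{lem:couple}, and put
\[
\mu=\sqrt n(I-J)(q-p),\qquad\xi=(I-J)LZ=D^{1/2}(I-H)Z .
\]
Then $\xi_i\sim\cN(0,v_i)$, where $v_i=v_i(p)$. By \eqref{eq:J}, $1/d\le\ell\le\eta^{16}$.

\emph{Step 1: the pilot.} We have
\[
\E\|\tilde p-p\|_1\le\|q-p\|_1+\sqrt{d/n_0}+d/(n_0\sqrt{\rho_n})\to0 .
\]
The pilot is independent of $X$, so we condition on it and treat $\tilde p$ as a deterministic sequence with $\|\tilde p-p\|_1\to0$. The ratios $\tilde p_i/p_i$ are bounded above and below, and they tend to $1$ uniformly outside a set of $o(d)$ cells. For scores $g_c$ with $c$ in a compact set, each cell contributes $\Theta(d^{-1/2})$ to $\Lambda$ and $O(1/d)$ to $\sigma^2$. Inserting the optimizers for $\tilde p$ into the objective for $p$, and conversely, therefore gives
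\[
1/(\Lambda\sigma)=(1+o(1))\,\Gamma(p,\rho).
\]

Each $G_i$ is even, convex and $1$-Lipschitz, with $G_i''\le1/(\eta\sqrt{\tilde p_i})$. Put $M_i(t)=\E G_i(\xi_i+t)$ and $\bar b_i=\sqrt{p_i}\,M_i''(0)/2$. Then $M_i'(0)=0$ and
\begin{equation}\label{eq:M}
M_i''(t)=v_i^{-1}\E[(N^2-1)G_i(\sqrt{v_i}N+t)].
\end{equation}
With $r_i=\sqrt{v_i/\tilde p_i}$, this gives $\bar b_i=b(g_{c_i}(r_i\,\cdot))/r_i+o(1)$ uniformly in $i$. The leading term is continuous in $(c_i,r_i)$. It is positive, because $g_c(z)$ and $z^2$ both increase with $|z|$. Hence $\bar b_i\asymp1$ for all $i$, and $\bar b_i=b(c_i)+o(1)$ outside $o(d)$ cells. Together with \eqref{eq:M} and the Lipschitz property, this gives
\begin{equation}\label{eq:curv}
\bar\Lambda:=\sum_i\frac{\sqrt{p_i}}{\bar b_i}=(1+o(1))\Lambda,\qquad M_i''(t)=(1+O(\eta^2))\frac{2\bar b_i}{\sqrt{p_i}}\quad\text{for }|t|\le\eta^2\sqrt{p_i}.
\end{equation}

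\emph{Step 2: linearization.} Put $F(t)=\sum_i[G_i(t_i)-M_i(0)]$. Consider histograms $x'=X+\sqrt n\,e$ with $\|e\|_1=O(\sqrt d)$. Then $y=x'/n$ satisfies $\|y-p\|_1=O_P(\sqrt{d/n})$. Assumption~\ref{ass:grow}(iii) and the coupling give
\[
\big\|\sqrt n(y-\Pi(y))-\xi-\mu-(I-J)e\big\|_1=o_P(1).
\]
By (iv), $\sum_i|\sqrt{v_i(\Pi(y))}-\sqrt{v_i}|=O(\sqrt d\,\|\Pi(y)-p\|_1)=O_P(d/\sqrt n)$. Therefore, uniformly in such $e$,
\begin{equation}\label{eq:lin}
S(x')=F(\xi+\mu+(I-J)e)+o_P(1).
\end{equation}
Each $G_i$ is minimized at $0$. So $S\ge-\sqrt d$ everywhere, and $S(X)\le\sqrt n\|X/n-\Pi(X/n)\|_1=O_P(\sqrt d)$. The minimizer defining $\bar S(X)$ thus has $\|e\|_1=O_P(\sqrt d)$, and \eqref{eq:lin} applies to it.

\emph{Step 3: the envelope.} Let $\mu_i^\circ$ be $\mu_i$ clipped to $[-\eta^2\sqrt{p_i},\eta^2\sqrt{p_i}]$. Let $\mathcal I$ index the $\lceil\eta^{-7}\rceil$ largest values of $|\mu_i-\mu_i^\circ|$. Put $m_i=\mu_i$ on $\mathcal I$ and $m_i=\mu_i^\circ$ elsewhere. Let $\omega=\nabla F(\xi+m)$, so that $\|\omega\|_\infty\le1$.

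Off $\mathcal I$ we have $\E\omega_i=M_i'(m_i)=O(\eta^2)$. So by (ii) and \eqref{eq:J}, each coordinate of $J^\top\omega$ has mean $O(\eta^2+\ell|\mathcal I|)=o(\eta)$. By \eqref{eq:J} and the bound on $G_i''$, each coordinate is an $O(\sqrt\ell/\eta)$-Lipschitz function of $Z$. Concentration and a union bound give
\[
\|J^\top\omega\|_\infty=o(\eta)+O_P(\sqrt{\ell\log d}/\eta)=o_P(\eta).
\]
Thus, with probability tending to one, $\langle\omega,(I-J)e\rangle+(1+\eta)\|e\|_1\ge0$ for every $e$. Convexity of $F$ and \eqref{eq:lin} now give
\begin{equation}\label{eq:env}
\bar S(X)\ge F(\xi+m)+\langle\omega,\mu-m\rangle-o_P(1).
\end{equation}
Under $p$ we have $\mu=m=0$. Since $\bar S\le S$, it follows that $\bar S(X)=F(\xi)+o_P(1)$ under $p$.

\emph{Step 4: the null distribution.} Let $\xi'=D^{1/2}Z$. The gradient of $F(\xi)-F(\xi')$ in $Z$ is
\[
(I-H)D^{1/2}\big(\nabla F(\xi)-\nabla F(\xi')\big)-HD^{1/2}\nabla F(\xi').
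\]
The first term has mean squared norm $O(\ell/\eta^2)$, because $\E(HZ)_i^2\le\ell$. The second has mean squared norm at most $\ell$, because the $G_i'(\xi_i')$ are independent, centered and bounded by $1$. By the Poincar\'e inequality and $\E F(\xi)=0$,
\[
F(\xi)=F(\xi')-\E F(\xi')+o_P(1).
\]
The centered sum on the right has independent terms with fourth moments $O(d^{-2})$. By Step 1 its variance is $\sigma^2-2/\rho+o(1)$. Lyapunov's theorem shows that
\[
W_0:=\sigma^{-1}\big(F(\xi)+\cN(0,2/(n\rho_n))\big)\toD\cN(0,1),
\]
where the noise is that of Algorithm~\ref{alg:grow}. Under $p$ we have $W=W_0+o_P(1)$. Since also $(\chi^2_\nu-\nu)/\sqrt{2\nu}\toD\cN(0,1)$, part (a) follows.

\emph{Step 5: the alternative.} Let $q\in\cA$. The right side of \eqref{eq:env} is $F(\xi)+\sum_if_i(\xi_i)-o_P(1)$, where
\[
f_i(t)=G_i(t+m_i)-G_i(t)+G_i'(t+m_i)(\mu_i-m_i).
\]
Define
\[
Q_i=\frac{\bar b_i}{\sqrt{p_i}}\max_{|a|\le\eta^2\sqrt{p_i}}(2a\mu_i-a^2),\qquad Q=\sum_iQ_i .
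\]
The maximum is at $a=\mu_i^\circ$, so $2\bar b_i\eta^2|\mu_i-\mu_i^\circ|\le Q_i\le|\mu_i|$ for large $n$.

On $\mathcal I$, the linear tails of $g_c$ give $f_i(\xi_i)\ge|\mu_i|-2|\xi_i|-O(d^{-1/2})$. Since $|\mathcal I|=o(\sqrt d)$, these cells contribute at least $\sum_{\mathcal I}Q_i-o_P(1)$.

Off $\mathcal I$, \eqref{eq:curv} gives $\E f_i(\xi_i)=(1+O(\eta^2))Q_i$. Also $|f_i'|\le|\mu_i|\sup G_i''$. By the Poincar\'e inequality, the sum over these cells has standard deviation $O(\|\mu_{\mathcal I^c}\|_2/\eta)$. By the choice of $\mathcal I$,
\[
\|\mu_{\mathcal I^c}\|_2\le\eta^2+|\mathcal I|^{-1/2}\|\mu-\mu^\circ\|_1=O(\eta^2+\eta^{3/2}Q).
\]
Altogether, $\sum_if_i(\xi_i)\ge(1-o_P(1))Q-o_P(1)$.

It remains to bound $Q$. By (iii), $\|\mu\|_1\ge\sqrt n\|q-\Pi(q)\|_1-o(1)\ge\sqrt n\,\delta-o(1)$. In $Q_i$ take
\[
a=\operatorname{sign}(\mu_i)\sqrt{p_i}\,\sqrt n\,\delta/(\bar\Lambda\bar b_i),
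\]
which is allowed because $\sqrt n\,\delta/\bar\Lambda=O(d^{-1/4})=O(\eta^4)$. This gives
\[
Q\ge\frac{2\sqrt n\,\delta\|\mu\|_1-n\delta^2}{\bar\Lambda}\ge\frac{n\delta^2}{\Lambda}-o(1).
\]
Hence $W\ge W_0+u-o_P(1)$, which is the required bound on power.

\emph{Step 6: $\rho=\infty$.} Fix $R<\infty$ and use the budget $R/n$. Steps 1--5 hold along every sequence of admissible $p,q,\delta$ with $n\delta^2\le R\sqrt d$. So the errors in
\[
\Pr\nolimits_p[W>t]=\Phi(-t)+o(1),\qquad\Pr\nolimits_q[W>t]\ge\Phi(\Gamma(p,R)n\delta^2-t)-o(1)
\]
are bounded, uniformly in $p,q,\delta,t$, by some $e_n(R)\to0$. Choose $R_n\to\infty$ with $R_n\le n\rho_n$ and $e_n(R_n)\to0$, and apply the last claim of Lemma~\ref{lem:opt}.
\end{proof}

For the converse, the identity $c(z^2-1)=g_c+\psi_c$ supplies the two steps required by Theorem~\ref{thm:bound}. We reweight by $g_c$ and transport $\psi_c$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(c),(d),(e)]
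Fix $\epsilon>0$ and put $\delta'=(1+\epsilon)\delta$. If $\rho<\infty$, take $c_i,\Lambda,\sigma$ from Lemma~\ref{lem:opt} at $(p,\rho)$ and put $a_i=\sqrt n\,\delta'/(\Lambda b(c_i))$. If $\rho=\infty$, put $a_i=\sqrt n\,\delta'p_i^{1/6}/\sum_jp_j^{2/3}$. In both cases $a_i\asymp d^{-1/4}$ and $\sum\sqrt{p_i}\,a_i=\sqrt n\,\delta'$. Let $s_i$ be independent uniform signs, $h_i=s_ia_i$ and $q=p+Lh/\sqrt n$. For large $n$ this is a probability vector, and $\|q-p\|_1\le2\delta'$.

\emph{Step 1: $q\in\cA$ with probability tending to one.} Hoeffding's inequality and \eqref{eq:J} give $\epsilon':=\|J^\top s\|_\infty=o_P(1)$. If $p'\in\cP$ and $\|q-p'\|_1\le\delta'$, then (iii) with $y=p'$ gives $\|(I-J)(p'-p)\|_1=O(\delta^2)$. Also $(I-J)(q-p)=(I-J)D^{1/2}h/\sqrt n$. Hence
\[
(1+\epsilon')\|q-p'\|_1\ge\langle s,(I-J)(q-p')\rangle\ge(1-\epsilon')\delta'-O(\delta^2).
\]
So $q$ is at distance at least $(1-o_P(1))\delta'$ from $\cP$. It therefore suffices to bound the power averaged over $s$.

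\emph{Step 2: $\rho<\infty$.} Put $\tau=n\delta'^2/(\sigma^2\Lambda)$. Then $\tau\sigma\to(1+\epsilon)^2u$, and \eqref{eq:c} with $\sigma^2=2\kappa\Lambda$ gives $a_i^2=2\tau\sqrt{p_i}\,c_i$. Pass to a subsequence that realizes $\beta$ and along which $\tau$ and $\sigma$ converge.

Let the $Y_i$ be independent, with densities $R_i=1+\tau\sqrt{p_i}\,g_{c_i}$ with respect to $\cN(0,1)$. These are positive for large $n$. Under $\cN(0,I)$, the variables $R_i-1$ are independent and centered, and the sum of their fourth moments tends to zero. Expanding the logarithm and applying Lyapunov's theorem gives condition (i) of Theorem~\ref{thm:bound}, with
\[
A^2=\lim\tau^2\sum_ip_i\Var g_{c_i}(N).
\]

The variable $Y_i'=h_i+Z_i$ has density $e^{-a_i^2/2}\cosh(a_iz)$ with respect to $\cN(0,1)$. By its Hermite expansion this equals $1+a_i^2(z^2-1)/2$, up to an error of $L^2$ norm $O(a_i^4)$. It thus differs from $R_i$ by $\tau\sqrt{p_i}\,\psi_{c_i}$, up to an error of $L^2$ norm $O(1/d)$. By Lemma~\ref{lem:score} and Kantorovich--Rubinstein duality, we can couple $Y_i$ and $Y_i'$, independently over $i$, so that
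\[
\E|Y_i-Y_i'|\le\tau\sqrt{p_i}\,w(c_i)+O(1/d).
\]
Both variables have mean zero and bounded third absolute moments. Cauchy--Schwarz then gives $\E(Y_i-Y_i')^2=O(d^{-1/4})$. By Chebyshev's inequality and \eqref{eq:c},
\[
\|L(Y-Y')\|_1\le\sum_i\sqrt{p_i}\,|Y_i-Y_i'|+\Big|\sum_i\sqrt{p_i}(Y_i-Y_i')\Big|\le\frac{2\tau}\rho+o_P(1).
\]
So condition (ii) holds with $B=\lim2\tau/\rho$, and $A^2+\rho B^2/2=\lim\tau^2\sigma^2$. Apply Theorem~\ref{thm:bound} and let $\epsilon\to0$. This proves (c) and, with Lemma~\ref{lem:tail}, (d).

For (e), fix signs for which $q\in\cA$. Then $\sqrt n\|q-p\|_2=O(d^{-1/4})$. Couple histograms from $p$ and from $q$ to the same $Z$ by Lemma~\ref{lem:couple}. They differ by $o_P(\sqrt n)$ in $\ell_2$. The added noise has standard deviation of order $\sqrt n$ in every direction, so the total variation distance between the two laws of $\tilde X$ tends to zero.

\emph{Step 3: $\rho=\infty$.} Put $t_i=a_i/\sqrt{np_i}$ and $\lambda_i=(1+\epsilon)np_i$. Draw independent Poisson counts $N_i$, with means $\lambda_i$ under the null and $\lambda_i(1+s_it_i)$ under the alternative. With probability tending to one their total exceeds $n$. A random subsample of $n$ records is then i.i.d.\ from the normalized mean vector. Under the alternative that vector is within $O(\delta^2)$ of $q$, so by Step 1 it lies in $\cA$ with probability tending to one.

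It thus suffices to bound power in the Poisson experiment, whose likelihood ratio is $\prod_iR_i$ with
\[
R_i=(1-t_i^2)^{N_i/2}\cosh(N_i\operatorname{artanh}t_i-\lambda_it_i).
\]
Under the null, $\E R_i=1$ and $\Var R_i=\cosh(\lambda_it_i^2)-1$. The first factor of $R_i$ is within $N_it_i^2$ of $1$. The argument of $\cosh$ is $a_i$ times a variable with bounded exponential moments. So $\E(R_i-1)^4=O(a_i^8)$. As in Step 2, $\log\prod R_i\toD\cN(-A^2/2,A^2)$, now with
\[
A^2=\lim\tfrac12(1+\epsilon)^2\sum_ia_i^4=(1+\epsilon)^6u^2 .
\]
The Neyman--Pearson lemma gives $\beta\le\Phi(A-z_\alpha)$. Let $\epsilon\to0$.
\end{proof}

\subsection{Application - Goodness of Fit Testing}\label{sec:gof}

For $\cP=\{p\}$ we have $\Pi\equiv p$ and $J=p\one^\top$. Conditions (ii)--(iv) follow from (i), with $\ell=K/d$. Here $S$ is already Lipschitz, so $\bar S=S$.

Call $\Gamma(p,\rho)/\Gamma(p,\infty)$ the \emph{efficiency}. By Theorem~\ref{thm:main}, it is the exact factor by which Gaussian privacy shrinks the signal.

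\begin{corollary}\label{cor:unif}
For uniform $p$ the efficiency does not depend on $d$. It equals $\sqrt{b(c)/c}$, where $w(c)=2/\rho$. If $\rho\le2\pi/(4-\pi)\approx7.32$, the score $|z|$ is optimal and the efficiency is $(\pi-2+2\pi/\rho)^{-1/2}$. For larger $\rho$ the score $|z|$ does not attain \eqref{eq:Gamma}.
\end{corollary}

\begin{proof}
All the $c_i$ are equal, so $\Lambda=\sqrt d/b(c)$ and $\sigma^2=2cb(c)$. The score $|z|$ has $b=1/\sqrt{2\pi}$ and variance $1-2/\pi$. Hence $w$ maps $[\sqrt{2/\pi},\infty)$ onto $[4/\pi-1,\infty)$, which gives the threshold and the formula. Equality in the last Cauchy--Schwarz step of Lemma~\ref{lem:opt} forces $f_i-g_{c_i}$ to be constant, which gives the final claim.
\end{proof}

Thus the $\ell_1$ statistic that underlies the rate-optimal test of \cite{ASZ}, used with Gaussian noise, is exactly optimal up to this threshold. At $\rho=1$ the efficiency is about $0.37$, and at the threshold it is $1/\sqrt2$. By Theorem~\ref{thm:main}(e), the projected test has efficiency zero for every finite $\rho$.

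\subsection{Application - Independence Testing}\label{sec:ind}

Consider an $r_1\times r_2$ table, so that $\nu=(r_1-1)(r_2-1)$. Write $y^{(1)},y^{(2)}$ for the row and column sums of $y$. Let $\cP$ be the set of product distributions and $\Pi(y)=y^{(1)}\otimes y^{(2)}$. Then
\[
Jy=y^{(1)}\otimes p^{(2)}+p^{(1)}\otimes y^{(2)}-(\one^\top y)\,p .
\]
The columns of $J$ have $\ell_1$ norm at most $3$, and its diagonal entry at cell $(i,j)$ is $1-(1-p^{(1)}_i)(1-p^{(2)}_j)$. The remainder in (iii) is $(y^{(1)}-p^{(1)})\otimes(y^{(2)}-p^{(2)})$, whose norm is at most $\|y-p\|_1^2$. Finally,
\[
v_{ij}(p)=p^{(1)}_i(1-p^{(1)}_i)\,p^{(2)}_j(1-p^{(2)}_j)
\]
is $2$-Lipschitz in $\ell_1$ on $\cP$. So Theorem~\ref{thm:main} applies whenever (i) holds, $d^2=o(n)$ and $\min(r_1,r_2)/\log d\to\infty$. The coefficient $\Gamma$ is the same as for a simple null, so the unknown margins cost nothing to first order.

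For a table of fixed size, $\zeta=1$ in \eqref{eq:zeta} would require the difference of two cell indicators to be orthogonal to the tangent space. If the cells lie in rows $i\ne i'$, this difference has nonzero inner product with the tangent vector $(e_i-e_{i'})\otimes p^{(2)}$. The same argument applies to columns. Hence $\zeta<1$, and for finite $\rho$ Algorithm~\ref{alg:fixed} with the design $C_0/\sqrt\zeta$ has strictly larger noncentrality than the projected statistic in every non-tangent direction.

For a uniform $2\times2$ table, $C_0=(1,-1,-1,1)/2$ and $\zeta=1/2$. For the margins $(2/3,1/3)$ and $(1/2,1/2)$ simulated in \cite{KR}, $C_0=(1,-1,-2,2)/\sqrt{10}$ and $\zeta=4/5$. By Theorem~\ref{thm:complete}, no zCDP chi-square statistic improves on these values.

\section{Conclusions}\label{sec:concl}

The classical chi-square null distribution is compatible with more power than the noisy histogram provides. For fixed $d$ we found all attainable noncentralities. For growing $d$ we found the exact local minimax power under Gaussian differential privacy, and a statistic that attains it for composite hypotheses.

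Under zCDP alone, our constant is optimal among chi-square statistics, and among all tests as $\alpha\to0$. We have not determined the best zCDP test at a fixed level, nor treated $n=O(d^2)$ or very unequal cells. Our results are asymptotic and $\eta$ was not tuned for finite samples. We also do not give an efficient way to compute $\bar S$ for composite nulls.

\begin{thebibliography}{99}\small
\bibitem{ASZ} J. Acharya, Z. Sun, H. Zhang. Differentially private testing of identity and closeness of discrete distributions. NeurIPS 2018.
\bibitem{ADKR} M. Aliakbarpour, I. Diakonikolas, D. Kane, R. Rubinfeld. Private testing of distributions via sample permutations. NeurIPS 2019.
\bibitem{ADR} M. Aliakbarpour, I. Diakonikolas, R. Rubinfeld. Differentially private identity and closeness testing of discrete distributions. arXiv:1707.05497.
\bibitem{AS} J. Awan, A. Slavkovi\'c. Differentially private uniformly most powerful tests for binomial data. NeurIPS 2018.
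\bibitem{AV} J. Awan, S. Vadhan. Canonical noise distributions and private hypothesis tests. Ann. Statist., 2023.
\bibitem{BS} M. Bun, T. Steinke. Concentrated differential privacy: simplifications, extensions, and lower bounds. TCC 2016.
\bibitem{CDK} B. Cai, C. Daskalakis, G. Kamath. Priv'IT: private and sample efficient identity testing. ICML 2017.
\bibitem{CKMSU} C. Canonne, G. Kamath, A. McMillan, A. Smith, J. Ullman. The structure of optimal private tests for simple hypotheses. STOC 2019.
\bibitem{CKMUZ} C. Canonne, G. Kamath, A. McMillan, J. Ullman, L. Zakynthinou. Private identity testing for high-dimensional distributions. NeurIPS 2020.
\bibitem{CPA} Y.-W. Chen, R. Pasupathy, J. Awan. Near-optimal private tests for simple and MLR hypotheses. arXiv:2601.21959.
\bibitem{DRS} J. Dong, A. Roth, W. Su. Gaussian differential privacy. J. R. Stat. Soc. B, 2022.
\bibitem{FR} R. Friedberg, R. Rogers. Privacy aware experimentation over sensitive groups: a general chi square approach. arXiv:2208.08564.
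\bibitem{GLRV} M. Gaboardi, H. Lim, R. Rogers, S. Vadhan. Differentially private chi-squared hypothesis testing: goodness of fit and independence testing. ICML 2016.
\bibitem{GR} M. Gaboardi, R. Rogers. Local private hypothesis testing: chi-square tests. ICML 2018.
\bibitem{Gold} L. Goldstein. Bounds on the constant in the mean central limit theorem. Ann. Probab., 2010.
\bibitem{GP} S. Gupta, E. Price. Sharp constants in uniformity testing via the Huber statistic. arXiv:2206.10722.
\bibitem{Homer} N. Homer et al. Resolving individuals contributing trace amounts of DNA to highly complex mixtures using high-density SNP genotyping microarrays. PLoS Genet., 2008.
\bibitem{KNRS} S. Kasiviswanathan, K. Nissim, S. Raskhodnikova, A. Smith. Analyzing graphs with node differential privacy. TCC 2013.
\bibitem{KR} D. Kifer, R. Rogers. A new class of private chi-square tests. arXiv:1610.07662.
\bibitem{Kim} I. Kim. Sharp minimax rates for smooth two-sample testing under central differential privacy. arXiv:2607.23974.
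\bibitem{Kip} A. Kipnis. The minimax risk in testing uniformity over large alphabets under missing-ball alternatives. arXiv:2305.18111. See also arXiv:2607.05223.
\bibitem{NT} A. Nikolov, H. Tang. General Gaussian noise mechanisms and their optimality for unbiased mean estimation. arXiv:2301.13850.
\bibitem{Pan} L. Paninski. A coincidence-based test for uniformity given very sparsely sampled discrete data. IEEE Trans. Inform. Theory, 2008.
\bibitem{St} L. Steinberger. Efficiency in local differential privacy. arXiv:2301.10600.
\bibitem{VV} G. Valiant, P. Valiant. An automatic inequality prover and instance optimal identity testing. SIAM J. Comput., 2017.
\bibitem{WLK} Y. Wang, J. Lee, D. Kifer. Revisiting differentially private hypothesis tests for categorical data. arXiv:1511.03376.
\end{thebibliography}

\appendix
\section{Proofs for Section~\ref{sec:general}}

\begin{proof}[Proof of Lemma~\ref{lem:couple}]
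The Wasserstein-$1$ distance between a sum of i.i.d.\ centered variables $U_j$ and the centered normal law of the same variance is at most $\E|U_1|^3/\E U_1^2$ \cite{Gold}. Split a Poisson variable into many i.i.d.\ pieces; this ratio then tends to $1$. So we can couple independent $\hat X_i\sim\mathrm{Poisson}(nq_i)$ with $Z$ so that
\[
\E|\hat X_i-nq_i-\sqrt{nq_i}\,Z_i|\le1 .
\]
Let $\hat n=\sum\hat X_i$. Realize $\hat X$ and $X$ as the histograms of the first $\hat n$ and the first $n$ terms of one i.i.d.\ sequence. Given $\hat n$, their difference is, up to sign, multinomial with $|\hat n-n|$ trials. Hence
\[
\E\|X-nq-(I-q\one^\top)(\hat X-nq)\|_1=\E\|X-\hat X+(\hat n-n)q\|_1\le\E\sqrt{d|\hat n-n|}\le\sqrt d\,n^{1/4}.
\]
Write $L_q$ for $L$ with $q$ in place of $p$. The two bounds give
\[
\E\|(X-nq)/\sqrt n-L_qZ\|_1\le2d/\sqrt n+(d^2/n)^{1/4}.
\]
Finally,
\[
\E\|(L_q-L)Z\|_1\le2\sum_i|\sqrt{q_i}-\sqrt{p_i}|+\|q-p\|_1=O(\sqrt d\,\|q-p\|_1)=O(d/\sqrt n).\qedhere
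\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Let $[y]$ be a histogram nearest in $\ell_1$ to $np+\sqrt nLy$. By Lemma~\ref{lem:couple}, this rounding error is $o_P(\sqrt n)$ at $y=Z$ and at $y=Y'$. By the same lemma and \eqref{eq:zcdp},
\[
\E_p\phi_n=\E\phi_n([Z])+o(1),\qquad\E_h\E_q\phi_n=\E\phi_n([Y'])+o(1).
\]
Both $R(Z)$ and its limit in distribution have mean one, so $R(Z)$ is uniformly integrable. Hence the rounding error at $Y$ is also $o_P(\sqrt n)$.

Fix $s>B\sqrt{\rho/2}$. By (ii), $\sqrt{\rho_n/2}\,\|[Y]-[Y']\|_1\le s$ with probability tending to one. Therefore
\[
\E\phi_n([Y'])\le\E\big[R(Z)\,F(\phi_n([Z]))\big]+o(1),
\]
where $F(t)=\Phi(\Phi^{-1}(t)+s)$ under GDP, and $F(t)=\min\{1,(e^{\gamma s^2/2}t)^{1-1/\gamma}\}$ under zCDP. Along a subsequence that realizes $\beta$, the pair $(\phi_n([Z]),R(Z))$ converges in distribution to some $(\phi_\infty,e^{AN-A^2/2})$. Then
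\[
\E\phi_\infty\le\alpha,\qquad\beta\le\E\big[e^{AN-A^2/2}F(\phi_\infty)\big].
\]
Put $u_s=\sqrt{A^2+s^2}$.

Under GDP, let $N'$ be an independent standard normal and $E=\{N'>-\Phi^{-1}(\phi_\infty)\}$. Then $\Pr[E]\le\alpha$, and the bound on $\beta$ equals $\E[e^{AN+sN'-u_s^2/2}1_E]$. By the Neyman--Pearson lemma this is at most $\Phi(u_s-z_\alpha)$.

Under zCDP, H\"older's inequality gives
\[
\beta\le e^{(\gamma-1)A^2/2}\big(e^{\gamma s^2/2}\alpha\big)^{1-1/\gamma}=\big(e^{\gamma u_s^2/2}\alpha\big)^{1-1/\gamma}.
\]
Put $t=\sqrt{2\log(1/\alpha)}$. If $t\le u_s$, then \eqref{eq:boundZ} holds trivially with $u_s$. Otherwise $\gamma=t/u_s$ gives $\beta\le e^{-(t-u_s)^2/2}$.

In both cases, let $s$ decrease to $B\sqrt{\rho/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
In both cases $\log(1/\alpha)=t^2/2+O(\log t)$, while $\log(1/\beta)\le(t-u')^2/2+O(\log t)$. So the left side of \eqref{eq:boundZ} is at least $u'-o(1)$ as $t\to\infty$.
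\end{proof}

\end{document}
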